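\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\kk}{\mathbf{k}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The first two lower central series quotients of a free ring: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the free associative ring on $n$ generators, with lower central series $L_1=A$, $L_{i+1}=[A,L_i]$. Bhupatiraju, Etingof, Jordan, Kuszmaul and Li expressed $\bar B_1=A/(L_2+AL_3)$ and, after inverting $2$, the quotient $B_2=L_2/L_3$ through differential forms on $\ZZ^n$. We give a short self-contained proof of both results, using only inversions and cyclic rotations of words. The proof does not divide by $2$, so it also establishes their conjectured description of $B_2$ over $\ZZ$ and over $\FF_2$.
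\end{abstract}

\maketitle

\section{Introduction}

An associative algebra $A$ is filtered by its lower central series $L_1=A$, $L_{i+1}=[A,L_i]$. One writes $B_i=L_i/L_{i+1}$, $M_3=AL_3$ and $\bar B_1=A/(L_2+M_3)$. This paper concerns $\bar B_1$ and $B_2$ for the free algebra $A_n(R)=R\langle x_1,\dots,x_n\rangle$ over a commutative ring $R$.

In characteristic zero, Feigin and Shoikhet \cite{FS} identified both quotients with spaces of differential forms, using cyclic homology and representations of the Lie algebra of vector fields. Later treatments over $\mathbb C$ are given in \cite{DKM} and \cite{AE}. Bhupatiraju, Etingof, Jordan, Kuszmaul and Li \cite{BEJKL} found that over $\ZZ$ these groups have torsion, which is governed by integral De Rham cohomology. They determined $\bar B_1$ over $\ZZ$ and $B_2$ over $\ZZ[1/2]$, and conjectured that the second answer is also valid over $\ZZ$. Their proof for $B_2$ starts from the characteristic zero theorem. It then uses an exact sequence and a presentation of odd forms from the appendix to \cite{DKM}, the first cyclic homology of the free ring \cite{LQ}, the Fedosov product $ab+\frac12da\wedge db$, and a divisibility property of signed counts of subwords.

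We prove directly over $\ZZ$ that
\[
\bar B_1\cong\Omega^{ev}/\Omega^{ev}_{ex},\qquad
B_2\cong\Omega^1/\Omega^1_{cl}\oplus\bigoplus_{i\ge1}\Omega^{2i+1}/\Omega^{2i+1}_{ex},
\]
where $\Omega$ denotes polynomial differential forms with integer coefficients (Theorems \ref{B1} and \ref{B2}). This contains the main theorem of \cite{BEJKL} (Theorem 4.11 there) and their description of $\bar B_1$. It also settles their Conjectures 4.6 and 4.7 at the prime $2$, a case which to our knowledge was open. None of the tools listed above is needed, and the characteristic zero theorem comes out as a corollary.

The idea is that $L_2$ is the image of $1-t$, where $t$ rotates a word by one letter, and that the kernel of $1-t$ is spanned by sums of orbits. We attach to each word $w$ a product $E(w)$ over its inversions, with values in an exterior algebra. Modulo exact forms, $E$ is constant on orbits. This lets us write down all the relations of $B_2$ at once, with no comparison of upper and lower bounds.

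Several ingredients come from earlier work, although everything we use is proved here. The maps $\varphi$ and $\eta$ below are those of \cite{BEJKL}, up to conventions. The spanning argument in Section 3 is standard (see \cite{FS,BEJKL,AE}). The orbit sums are the cycles that generate first cyclic homology in \cite{LQ,BEJKL}. The product $E$ is an anticommuting analogue of the generalized sign of Dor, Kanel-Belov and Vishne \cite{DKV}, and similar products and their powers occur in the proof of \cite[Lemma 4.15]{BEJKL}. What we add is the use of $E$ as a closed formula for $\varphi$, and the resulting computation of $\ker\eta$.

Section 2 collects three elementary lemmas. Section 3 treats $\bar B_1$, and Section 4 treats $B_2$.

\section{Preliminaries}

\subsection{The lower central series}

Unless another ring is indicated, $A=A_n(\ZZ)$. It is graded by multidegree, and $X[\m]$ denotes the part of multidegree $\m=(m_1,\dots,m_n)$ of a graded group $X$. The left ideal $M_3$ is two-sided, since $[L_3,A]\subset L_3$. The identity $[a,bc]=[ab,c]+[ca,b]$ shows that $L_2=\sum_i[A,x_i]$.

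A multilinear map is \emph{alternating} if it vanishes whenever two arguments are equal. It is enough to check this for adjacent arguments.

\begin{lem}\label{alt}
The class $Q(a,b,c,f)$ of $[a,b[c,f]]$ in $B_2$ is alternating in $a,b,c,f\in A$. Moreover, for all $a,b,c\in A$,
\[
\text{\rm(i)}\ \ [M_3,A]\subset L_3,\qquad
\text{\rm(ii)}\ \ [a[b,c],c]\in L_3,\qquad
\text{\rm(iii)}\ \ [a,b][b,c]\in M_3.
\]
\end{lem}

\begin{proof}
The class vanishes if $c=f$. It also vanishes if $b=c$, because $b[b,f]=[b,bf]$. It changes sign when $a$ and $b$ are exchanged, by the identity
\[
[a,bz]+[b,az]=[ab,z]+[b,[a,z]]
\]
with $z=[c,f]$. So $Q$ is skew-symmetric in all four arguments and vanishes for $c=f$. Hence it is alternating, and (ii) follows. Since $Q=0$ when $a\in L_2$, we also have $Q=0$ when $f\in L_2$, which is (i). Finally, $[a,b][b,c]=[a,[b,bc]]-b[a,[b,c]]$ gives (iii).
\end{proof}

Part (i) is \cite[Lemma 2.2.1]{FS}. Skew-symmetry in three of the arguments appears in the proof of \cite[Theorem 4.8]{BEJKL}.

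\subsection{De Rham cohomology over the integers}

Let $\Omega=\bigoplus_i\Omega^i$ be the De Rham complex of $\ZZ[x_1,\dots,x_n]$, with cohomology $H^i$. The subscripts $cl$ and $ex$ mean closed and exact. The superscripts $ev$, $odd$ and $+$ mean even, odd and positive rank.

Put $e_i=dx_i/x_i$, and let $\Lambda$ be the exterior algebra over $\ZZ$ on $e_1,\dots,e_n$. We omit the wedge sign, and we regard a multidegree $\m$ as the element $\sum m_ie_i$ of $\Lambda^1$. Let $\Lambda_\m\subset\Lambda$ be the subalgebra generated by the $e_i$ with $m_i>0$, and let $x^\m=x_1^{m_1}\cdots x_n^{m_n}$. Then
\[
\Omega[\m]=x^\m\Lambda_\m,\qquad d(x^\m\lambda)=x^\m\,\m\lambda .
\]
When $\m$ is fixed we drop the factor $x^\m$. Thus $\Omega[\m]=\Lambda_\m$, and $d$ is multiplication by $\m$.

\begin{lem}[cf.\ {\cite[Corollary 2.10]{BEJKL}}]\label{derham}
Suppose that $\m$ has $s\ge1$ nonzero entries, and write $\m=g\mu$ with $g=\gcd(m_1,\dots,m_n)$. Then $\Omega^1_{cl}[\m]=\ZZ\mu$, and
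\[
(\Omega^i/\Omega^i_{ex})[\m]\cong\ZZ^{\binom{s-1}{i}}\oplus(\ZZ/g)^{\binom{s-1}{i-1}},
\]
where the second summand is $H^i[\m]$.
\end{lem}

\begin{proof}
Extend the primitive vector $\mu$ to a basis of $\Lambda^1_\m$, and let $\Lambda'$ be the exterior algebra on the other $s-1$ basis vectors. Then $\Lambda_\m=\Lambda'\oplus\mu\Lambda'$, the closed forms are $\mu\Lambda'$, and the exact forms are $g\mu\Lambda'$.
\end{proof}

\subsection{Change of coefficients}

\begin{lem}[cf.\ {\cite[Corollary 2.13]{BEJKL}}]\label{base}
For every commutative ring $R$ we have $\bar B_1(A_n(R))=\bar B_1\otimes R$ and $B_2(A_n(R))=B_2\otimes R$.
\end{lem}

\begin{proof}
The submodules $L_2,L_3,M_3$ of $A_n(R)=A\otimes R$ are the images of $L_2\otimes R$, $L_3\otimes R$, $M_3\otimes R$. The group $A/L_2$ is free on the cyclic words, so $L_2\otimes R\to A\otimes R$ is injective. Both claims now follow from right exactness of the tensor product.
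\end{proof}

\section{The Structure of $\bar B_1(A_n)$}

\begin{defn}
For a word $w=x_{i_1}\cdots x_{i_N}$, let $|w|=e_{i_1}+\dots+e_{i_N}$ be its multidegree, and set
\[
E(w)=\prod_{r<s,\ i_r>i_s}(1+e_{i_r}e_{i_s})\in\Lambda^{ev}_{|w|},\qquad
\varphi(w)=x^{|w|}E(w)\in\Omega^{ev}.
\]
Both maps are extended linearly to $A$.
\end{defn}

The ring $\Lambda^{ev}$ is commutative, and $1+e_ie_j$ has inverse $1+e_je_i$. So $E(w)$ is a unit of $\Lambda^{ev}_{|w|}$.

\begin{lem}\label{swap}
For any words $p,u,v,q$,
\begin{equation}\label{exch}
E(puvq)=(1+|u||v|)\,E(pvuq),\qquad\text{that is,}\qquad E(p[u,v]q)=|u||v|\,E(pvuq).
\end{equation}
Also, $E(w)e_i$ does not change when a letter $x_i$ is inserted into the word $w$.
\end{lem}

\begin{proof}
If $u$ and $v$ are letters, \eqref{exch} is immediate from the definition. In general, move $u$ past $v$ one pair of letters at a time. For $\alpha,\beta,\gamma\in\Lambda^1$ we have $(1+\alpha\beta)(1+\alpha\gamma)=1+\alpha(\beta+\gamma)$, and likewise in the first variable, so the resulting factors multiply to $1+|u||v|$. The last claim holds because $(1\pm e_ie_j)e_i=e_i$.
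\end{proof}

\begin{prop}\label{phi}
The map $\varphi$ induces an isomorphism of graded groups $A/M_3\to\Omega^{ev}$. For $a\in A$,
\begin{equation}\label{rules}
\varphi([a,x_i])=d\varphi(a)\,dx_i,\qquad \varphi(a[x_i,x_j])=\varphi(a)\,dx_i\,dx_j.
\end{equation}
\end{prop}

\begin{proof}
For a word $a$, Lemma \ref{swap} gives $E([a,x_i])=|a|E(a)e_i$ and $E(a[x_i,x_j])=E(a)e_ie_j$. This is \eqref{rules}. Next, $\varphi(M_3)=0$, because for words $p,u,v,w$ we have
\[
E(p[[u,v],w])=|u||v|\,E(p[vu,w])=|u||v|\,(|v|+|u|)\,|w|\,E(pwvu)=0.
\]

We write $x^\kk$ also for the ordered word $x_1^{k_1}\cdots x_n^{k_n}$. Any word can be ordered by exchanges of adjacent letters, and each exchange produces a term $p[x_i,x_j]q\equiv pq[x_i,x_j]\pmod{M_3}$. By induction on length, $A/M_3$ is spanned by the elements
\begin{equation}\label{span}
x^\kk[x_{i_1},x_{i_2}]\cdots[x_{i_{2r-1}},x_{i_{2r}}],\qquad r\ge0.
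\end{equation}
By Lemma \ref{alt}(iii), a product of commutators is alternating in its entries modulo $M_3$, so those with $i_1<\dots<i_{2r}$ suffice. By \eqref{rules}, $\varphi$ carries this spanning family to the basis $x^\kk dx_{i_1}\cdots dx_{i_{2r}}$ of $\Omega^{ev}$.
\end{proof}

\begin{thm}\label{B1}
The map $\varphi$ induces an isomorphism $\bar B_1(A_n(\ZZ))\cong\Omega^{ev}/\Omega^{ev}_{ex}$. The torsion subgroup is $H^2\oplus H^4\oplus\cdots$.
\end{thm}

\begin{proof}
The forms $\varphi(a)dx_i$ span $\Omega^{odd}$, and by \eqref{rules} their differentials span $\varphi(L_2)$. Hence $\varphi(L_2)=\Omega^{ev}_{ex}$. The torsion is given by Lemma \ref{derham}.
\end{proof}

\section{The Structure of $B_2(A_n)$}

\subsection{The statement}

\begin{thm}\label{B2}
There is an isomorphism of $\ZZ^n$-graded groups
\[
B_2(A_n(\ZZ))\cong\Omega^1/\Omega^1_{cl}\oplus\bigoplus_{i\ge1}\Omega^{2i+1}/\Omega^{2i+1}_{ex}.
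\]
The torsion subgroup is $H^3\oplus H^5\oplus\cdots$.
\end{thm}

\begin{rem}
The free summand $\Omega^1/\Omega^1_{cl}$ is missing from the display in \cite[Conjecture 4.6]{BEJKL}. This is a misprint: the summand accounts for the class of $[x_1,x_2]$, and it is present in the proof of Theorem 4.8 and in the dimension formulas of that paper.
\end{rem}

To prove the theorem, we map $\Omega^{odd}$ onto $B_2$ and compute the kernel.

\subsection{From odd forms to commutators}

Define $\eta:\Omega^{odd}\to B_2$ by
\[
\eta(x^\kk dx_{i_1}\cdots dx_{i_{2r}}dx_j)=\big[x^\kk[x_{i_1},x_{i_2}]\cdots[x_{i_{2r-1}},x_{i_{2r}}],\,x_j\big].
\]
This is consistent for arbitrary indices, since the right side is alternating in the entries $x_{i_1},\dots,x_{i_{2r}},x_j$. Indeed, Lemma \ref{alt}(ii) handles the last adjacent pair, and parts (i) and (iii) handle the others. We have
\begin{equation}\label{eta}
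\eta(\varphi(a)\,dx_j)=[a,x_j]\qquad\text{for all }a\in A,
\end{equation}
because the two sides agree on the elements \eqref{span} and both vanish on $M_3$. In particular, $\eta$ is surjective.

Moreover, $\eta$ kills the exact forms of odd rank at least $3$. These are spanned by the forms $d\varphi(a)\,dx_i\,dx_j=\varphi([a,x_i])\,dx_j$, which $\eta$ sends to $[[a,x_i],x_j]\in L_3$.

\subsection{Rotations of words}

Both sides of Theorem \ref{B2} vanish in multidegree $0$, so fix $\m\ne0$. In this multidegree, the exact forms of odd rank at least $3$ make up the subgroup
\[
D=\m\,\Lambda_\m^{ev,+}\subset\ker\eta .
\]
Define linear maps $t:A[\m]\to A[\m]$ and $\Phi:A[\m]\to\Lambda_\m^{odd}$ on words by
\[
t(ax_j)=x_ja,\qquad \Phi(ax_j)=E(ax_j)e_j=E(a)e_j .
\]
As a differential form, $\Phi(ax_j)$ is $\varphi(a)dx_j$. So $\Phi$ is surjective, and \eqref{eta} says that $\eta\Phi(f)$ is the class of $(1-t)f$. Therefore
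\begin{equation}\label{ker}
(\ker\eta)[\m]=\Phi(P),\qquad\text{where }P=\{f\in A[\m]:(1-t)f\in L_3\}.
\end{equation}

For words $u,v$ with $|uv|=\m$, let $S(u,v)=\sum_{i=0}^{\ell-1}t^i(uv)$, where $\ell$ is the length of $v$.

\begin{lem}\label{rot}
We have $(1-t)S(u,v)=[u,v]$ and $\Phi(S(u,v))\equiv E(uv)|v|\pmod D$.
\end{lem}

\begin{proof}
The first sum telescopes to $uv-t^\ell(uv)=uv-vu$. If $|pq|=\m$, then $|p||q|=\m|q|$, so \eqref{exch} gives
\[
(E(pq)-E(qp))\,e_j=\m\,|q|\,e_j\,E(qp)\in D .
\]
Thus $E(w)e_j$ is unchanged modulo $D$ when $w$ is rotated. It remains to note that the last letters of the terms of $S(u,v)$ run through the letters of $v$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{B2}}

The group $P$ is spanned by the following elements of multidegree $\m$, where $u,v,w,a$ are words and $k\ge1$:
\[
S(uv,w)-S(vu,w)\qquad\text{and}\qquad S(a^{k-1},a).
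\]
Indeed, $1-t$ sends those of the first kind to the elements $[[u,v],w]$, which span $L_3[\m]$, and it kills those of the second kind. Since $t$ permutes the words, $\ker(1-t)$ is spanned by the sums of the $t$-orbits. A word whose orbit has $\ell$ elements is a power $a^k$ of a word $a$ of length $\ell$, and the sum of that orbit is $S(a^{k-1},a)$.

We now apply $\Phi$, working modulo $D$. By Lemma \ref{rot} and \eqref{exch}, an element of the first kind gives
\[
E([u,v]w)\,|w|=|u||v||w|\,E(vuw)=\m\,|u||v|\,E(vuw)\in D .
\]
An element of the second kind gives $E(a^k)|a|$. To evaluate it, write $\m=g\mu$ with $g=\gcd(m_1,\dots,m_n)$, choose a word $b$ with $|b|=\mu$, and put
\[
U=E(b^g).
\]
Since $k|a|=\m$, the number $k$ divides $g$, and $a$ is obtained from $b^{g/k}$ by exchanges of adjacent letters. Making one such exchange in all $k$ factors of a $k$-th power multiplies $E$ by a factor $(1+e_ie_j)^k=1+ke_ie_j$. Hence $E(a^k)-U\in k\Lambda_\m^{ev,+}$. Using $k|a|=\m$ again, we get
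\[
E(a^k)|a|\equiv U|a|=\tfrac gk\,U\mu\pmod D .
\]
The choice $a=b$, $k=g$ gives $U\mu$ itself. By \eqref{ker} and the inclusion $D\subset\ker\eta$,
\[
(\ker\eta)[\m]=\ZZ\,U\mu+D=U\cdot(\ZZ\mu\oplus D).
\]
Here $UD=D$ because $U$ is a unit of $\Lambda_\m^{ev}$. So $\omega\mapsto\eta(U\omega)$ induces an isomorphism
\begin{equation}\label{iso}
\Lambda_\m^{odd}/(\ZZ\mu\oplus D)\ \xrightarrow{\ \sim\ }\ B_2[\m].
\end{equation}
By Lemma \ref{derham}, $\ZZ\mu=\Omega^1_{cl}[\m]$, and the torsion of the left side is $(H^3\oplus H^5\oplus\cdots)[\m]$. This proves Theorem \ref{B2}. \qed

\begin{rem}
The unit $U$ cannot be left out of \eqref{iso}. For $\m=(2,2,2)$ and $b=x_1x_2x_3$ we have $U\mu=\mu-e_1e_2e_3$, so $\eta$ sends the closed $1$-form $\mu$ to the element of order $2$ in $B_2[\m]$.
\end{rem}

\subsection{Consequences}

By Lemma \ref{base}, Theorems \ref{B1} and \ref{B2} determine $\bar B_1$ and $B_2$ over every commutative ring, in particular over $\ZZ[1/2]$ and $\FF_p$. A multidegree with a zero entry involves fewer variables, and $A_1$ is commutative. So the next statement covers all the nontrivial cases.

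\begin{cor}
Let $n\ge2$, let all $m_i$ be positive, and let $g=\gcd(m_1,\dots,m_n)$. Then
\[
\bar B_1[\m]\cong\ZZ^{2^{n-2}}\oplus(\ZZ/g)^{2^{n-2}},\qquad
B_2[\m]\cong\ZZ^{2^{n-2}}\oplus(\ZZ/g)^{2^{n-2}-1}.
\]
For any prime $p$, the spaces $\bar B_1(A_n(\FF_p))[\m]$ and $B_2(A_n(\FF_p))[\m]$ both have dimension $2^{n-2}$ if $p\nmid g$. If $p\mid g$, their dimensions are $2^{n-1}$ and $2^{n-1}-1$, respectively.
\end{cor}

\begin{proof}
Sum the binomial coefficients in Lemma \ref{derham}, and apply Lemma \ref{base}.
\end{proof}

\begin{cor}
Let $x,y,z$ be the generators of $A_3(\ZZ)$, and let $q,r,s\ge1$. The element $T=[z,z^{s-1}x^{q-1}y^{r-1}[x,y]]$ generates the torsion of $B_2[q,r,s]$ and has order exactly $\gcd(q,r,s)$.
\end{cor}

\begin{proof}
For $n=3$, every factor $1+e_ie_j$ fixes $e_1e_2e_3$. So \eqref{rules} and \eqref{eta} give $T=-\eta(Ue_1e_2e_3)$. The form $e_1e_2e_3$ generates $\Lambda^3/D\cong\ZZ/\gcd(q,r,s)$, which is the torsion of the left side of \eqref{iso}.
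\end{proof}

\begin{cor}
The map $\varphi$ induces a surjection $B_2\to\Omega^{ev}_{ex}$ whose kernel is the torsion of $B_2$. In particular, it becomes an isomorphism over $\mathbb Q$, which recovers the description of $B_2$ in \cite{FS}.
\end{cor}

\begin{proof}
By \eqref{rules} and \eqref{eta}, $\varphi\eta=d$. In multidegree $\m\ne0$ we thus have $\varphi\eta(U\omega)=U\m\omega$, which vanishes exactly when $\omega$ is closed. By Lemma \ref{derham}, the classes of closed forms are the torsion elements of the left side of \eqref{iso}.
\end{proof}

\end{document}
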